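\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{known}[theorem]{Known fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\Lambda}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Db}{D^b}
\newcommand{\ddim}{\operatorname{der.dim}}
\newcommand{\cat}{\operatorname{cat}}

\begin{document}

\title[Derived dimensions and finite models]{Derived dimensions of Schurian algebras and sizes of finite models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\la$ be a Schurian algebra over an arbitrary field, for instance a factor algebra of the incidence algebra of a finite poset, and suppose that the indecomposable projective left and right $\la$-modules have dimension at most $w$. We study the dimension, in Rouquier's sense, of the bounded derived category of $\la$. The standard upper bounds, Loewy length and global dimension, can be linear in $w$. We prove that the dimension is less than $40(\log_2 2w)^2$; values as large as $\lfloor\log_2 w\rfloor-1$ occur. The bound extends to finely graded algebras, among them all artinian quotients of polynomial rings by monomial ideals. The same method shows that the order complex of a connected poset with $n$ elements has Lusternik--Schnirelmann category less than $9(\log_2 2n)^2$. Consequently, every finite model of a $d$-dimensional torus, of complex projective $d$-space, or of a closed aspherical $d$-manifold has more than $2^{\sqrt d/3-1}$ points.
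\end{abstract}

\maketitle

\section{Introduction}

Let $\la$ be a finite dimensional algebra over a field $K$, and let $\Db(\la)$ be the bounded derived category of its finitely generated left modules. In \cite{Ro1}, Rouquier attached to $\Db(\la)$ a dimension, denoted $\ddim\la$ here. It counts the cones needed to build all objects from a single one, when shifts, finite direct sums and direct summands are free of charge. This \emph{derived dimension} is smaller than the Loewy length of $\la$ and does not exceed the global dimension; see \cite{Ro1} and \cite{KK}. Lower bounds of this kind led to the first algebras of large representation dimension \cite{Ro2}, and were developed systematically by Oppermann \cite{Op}.

The two types of estimates are far apart. Loewy length and global dimension are easily made large by small algebras. On the other hand, the standard algebras of derived dimension about $d$ (exterior algebras, Beilinson algebras, $d$-fold tensor products) all have vector space dimension exponential in $d$. One would like to know whether such growth is forced, or whether derived dimension $d$ can be attained by an algebra of size polynomial in $d$. We are not aware of a previous answer even for incidence algebras of posets.

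We decide this question for \emph{Schurian} algebras, that is, for algebras with a complete set of orthogonal idempotents $e_x\neq 0$ such that all spaces $e_x\la e_y$ have dimension at most one. Zero relations, commutativity relations with arbitrary scalars, and oriented cycles in the quiver are all permitted. The relevant measure of size is local. It is the \emph{width}
\[
w(\la)=\max_x\,\max\{\dim_K\la e_x,\ \dim_K e_x\la\},
\]
which is at most the number of idempotents $e_x$.

\begin{thmA}
If $\la$ is a Schurian algebra of width $w$, then
\[
\ddim\la<40\,(\log_2 2w)^2 .
\]
\end{thmA}

Thus a Schurian algebra of derived dimension $d$ has an indecomposable projective left or right module of dimension greater than $2^{\sqrt{d/40}-1}$. The same holds for algebras which have a $\ZZ^r$-grading such that the homogeneous components of the $e_x\la e_y$ have dimension at most one.

The question has an older topological counterpart. By McCord's theorem \cite{Mc}, every compact polyhedron is weakly homotopy equivalent to a finite topological space, called a \emph{finite model}, and one asks for the least number of points in such a model. For the $d$-sphere it is $2d+2$, as Barmak and Minian showed in answer to a question of May \cite{BM}. For the real projective plane and the $2$-torus it is $13$ and $16$, respectively \cite{CO}. For the $d$-torus, the obvious model has $4^d$ points. The lower bounds which derive from estimates for vertex numbers of simplicial complexes in \cite{AM} and \cite{GMP} are quadratic in $d$. Writing $\cat$ for the normalized Lusternik--Schnirelmann category, we will prove:

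\begin{thmB}
Let $Z$ be a connected polyhedron with $\cat Z\ge d$. Then every finite model of $Z$ has more than $2^{\sqrt d/3-1}$ points, and every finite regular CW complex homotopy equivalent to $Z$ has more than $2^{\sqrt d/3-1}$ cells.

This applies to the $d$-torus, to real and complex projective $d$-space, to all closed aspherical $d$-manifolds, and to all closed connected symplectic $2d$-manifolds.
\end{thmB}

For real projective spaces we claim no novelty. A preprint of Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FH}, which we quote from memory, gives a lower bound of the same shape for vertex numbers of triangulations. That bound nearly matches the construction of Adiprasito, Avvakumov and Karasev \cite{AAK}. Neither result is used here.

Two questions are left open. First, the largest derived dimension of a Schurian algebra of width at most $w$ lies between $\lfloor\log_2w\rfloor-1$ and $40(\log_22w)^2$, and we do not determine its order of growth within this range. Likewise, we do not know whether $\sqrt d$ can be replaced by $d$ in Theorem B. Second, our argument does not cover arbitrary finite dimensional algebras.

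That a short resolution of the diagonal bounds the dimension of a derived category is a well-known principle; see \cite{Ro1} and \cite{BF}. In its applications to toric varieties \cite{FaH}, \cite{HHL}, short resolutions are supplied by the topology of a torus of the right dimension. No such space is available in our situation, and the minimal projective resolution of the bimodule $\la$ may be infinite.

Our strategy is to obtain a short complex from a random choice. A nonzero path in $\la$ factors through a certain set of vertices, and this set grows when the path is prolonged. We order the vertices at random and select the least vertex in each set. For a suitable order, the selection changes only $O(\log^2w)$ times along \emph{every} sequence of prolongations. This allows us to truncate a \v Cech complex at that length. A dual truncation takes care of the zero relations. The device of representing a set by its least element in a random order is familiar from the theory of algorithms; see Cohen \cite{Co} for its use on reachability sets.

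Section 2 fixes the terminology. In Section 3, we prove the selection lemma and construct the complex of bimodules on which Theorem A rests. Sharper forms of Theorems A and B are established in Section 4. The examples in Section 5 indicate how much room for improvement remains. The extension to graded algebras is carried out in an appendix (Section 6).

\section{Terminology and background}

Throughout, $K$ is an arbitrary field, and unadorned tensor products are taken over $K$. Modules and bimodules are finite dimensional, and complexes are graded cohomologically.

\smallskip
\emph{Derived dimension.} For $G\in\Db(\la)$, let $\langle G\rangle_1$ consist of the direct summands of finite direct sums of shifts of $G$. Inductively, $\langle G\rangle_{m+1}$ consists of the direct summands of those objects $Y$ which fit into a triangle $Y'\to Y\to Y''\to Y'[1]$ with $Y'\in\langle G\rangle_m$ and $Y''\in\langle G\rangle_1$. Then $\ddim\la$ is the least $d$ such that $\Db(\la)=\langle G\rangle_{d+1}$ for some $G$.

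\smallskip
\emph{The factorization order.} Let $\la$ be Schurian, with idempotents $e_x$ for $x\in X$, and set
\[
\Pi=\{(x,y)\in X\times X\mid e_x\la e_y\ne0\}.
\]
For $\pi=(x,y)\in\Pi$, choose a nonzero element $b_\pi=b_{xy}$ of $e_x\la e_y$, with $b_{xx}=e_x$. For $(x,y)\notin\Pi$, set $b_{xy}=0$. The $b_\pi$ with $\pi\in\Pi$ form a basis of $\la$, and any product of basis elements is a scalar multiple of a basis element. We preorder $\Pi$ by
\[
(x,y)\le(u,v)\quad\Longleftrightarrow\quad b_{uv}\in\la b_{xy}\la\quad\Longleftrightarrow\quad b_{ux}b_{xy}b_{yv}\ne0 .
\]
To each $\pi\in\Pi$ we attach the sets
\[
I(\pi)=\{z\in X\mid (z,z)\le\pi\}\qquad\text{and}\qquad U(\pi)=\{\rho\in\Pi\mid \pi\le\rho\}.
\]
Thus $z\in I(x,y)$ means $b_{xz}b_{zy}\neq 0$. Both sets are nonempty. As $\pi$ increases, $I(\pi)$ grows and $U(\pi)$ shrinks. If $\la$ has width $w$, then for each $x$ at most $w$ of the $b_{xy}$ and at most $w$ of the $b_{ux}$ are nonzero. Hence
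\begin{equation}\label{sizes}
|I(\pi)|\le w,\qquad |U(\pi)|\le w^2,\qquad |\{\rho\in\Pi\mid\rho\le\pi\}|\le w^2 .
\end{equation}
A left module $M$ is called \emph{thin} if $\dim e_xM\le1$ for all $x$.

\smallskip
\emph{Bimodules from functors on $\Pi$.} Let $F$ be a covariant functor from $\Pi$ to finite dimensional vector spaces. Set
\[
\la\odot F=\bigoplus_{\pi\in\Pi}Kb_\pi\otimes F(\pi).
\]
Given basis elements $a,a'$ of $\la$ and $f\in F(\pi)$, we define
\[
a(b_\pi\otimes f)a'=ab_\pi a'\otimes F(\pi\le\rho)(f)
\]
if $ab_\pi a'$ is a nonzero multiple of $b_\rho$, and $a(b_\pi\otimes f)a'=0$ if $ab_\pi a'=0$. Associativity of $\la$ and functoriality of $F$ make $\la\odot F$ a $\la$-$\la$-bimodule. The assignment $F\mapsto\la\odot F$ is exact and takes the constant functor $K$ to $\la$.

Suppose $C\subseteq\Pi$ is the intersection of an upward closed and a downward closed set. We write $K_C$ for the functor which has value $K$ on $C$, with identity maps, and vanishes elsewhere, and we set $\la[C]=\la\odot K_C$. This bimodule has basis $(b_\pi)_{\pi\in C}$. Products are computed in $\la$, and basis elements with index outside $C$ are then replaced by zero.

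\smallskip
\emph{Finite models and category.} For a finite poset $P$, we denote by $\|P\|$ the geometric realization of the simplicial complex of chains in $P$. Every finite space is homotopy equivalent to its $T_0$-quotient, and finite $T_0$-spaces correspond to finite posets. By \cite{Mc}, the space corresponding to $P$ is weakly equivalent to $\|P\|$. So a finite model of a polyhedron $Z$ with $n$ points yields a poset $P$ with at most $n$ elements and $\|P\|\simeq Z$. A regular CW complex with face poset $P$ is homeomorphic to $\|P\|$.

The category $\cat Z$ of a connected polyhedron is the least $d$ such that $Z$ is covered by $d+1$ open sets whose inclusions into $Z$ are null-homotopic. It is a homotopy invariant. It is at least $d$ if some product of $d$ cohomology classes of positive degree is nonzero, and it equals $d$ for a closed aspherical $d$-manifold; see \cite{CLOT}.

\smallskip
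\emph{The Local Lemma.} Our only tool from probability is the following result of Erd\H os and Lov\'asz; see \cite[Chapter 5]{AS}.

\begin{known}\label{LLL}
Consider finitely many events, each of probability at most $q$. Suppose that each of them is mutually independent of a collection comprising all but at most $D-1$ of the others. If $eqD\le1$, then with positive probability none of the events occurs.
\end{known}

\section{Slowly varying selections and a short complex of bimodules}

The first half of this section is combinatorial and serves both of the main theorems.

\begin{definition}
Let $P$ be a finite preordered set and $V$ a finite set. An \emph{$(s,D)$-system} on $P$ assigns to each $p\in P$ a nonempty subset $F(p)\subseteq V$, subject to the following conditions:
\begin{enumerate}
\item $F(p)\subseteq F(p')$ whenever $p\le p'$;
\item $|F(p)|\le s$ for all $p$;
\item for each $p$, at most $D$ elements $p'\in P$, including $p$, satisfy $F(p)\cap F(p')\ne\varnothing$.
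\end{enumerate}
We set
\[
h(s,D)=\bigl\lfloor 5\,\log_2(2s)\,\ln(2eD)\bigr\rfloor .
\]
\end{definition}

A chain in $P$ may give rise to $s$ different sets $F(p)$, and the chains may be far too numerous to be treated one at a time. The next lemma circumvents this by imposing just one condition on each set.

\begin{lemma}\label{select}
Given an $(s,D)$-system $F$ on $P$, there is a total order on $V$ such that the function $r(p)=\min F(p)$ takes at most $h(s,D)$ values on every chain of $P$.
\end{lemma}

\begin{proof}
Put $\lambda=\ln(2eD)$. Let $\xi_v$, for $v\in V$, be independent random variables, uniformly distributed in $[0,1]$. Call $i(p)=\lfloor\log_2|F(p)|\rfloor$ the \emph{level} of $p$, and define
\[
F^*(p)=\{v\in F(p)\mid \xi_v\le\lambda\,2^{-i(p)}\}.
\]
Let $B_p$ be the event that $F^*(p)$ is empty or has at least $5\lambda$ elements.

The elements of $F(p)$ belong to $F^*(p)$ independently, each with probability $t=\min\{1,\lambda2^{-i(p)}\}$. Since $|F(p)|\ge2^{i(p)}$, the set $F^*(p)$ is empty with probability $(1-t)^{|F(p)|}\le e^{-\lambda}$. Since $t|F(p)|<2\lambda$, the expected value of $3^{|F^*(p)|}$ is $(1+2t)^{|F(p)|}\le e^{4\lambda}$. By Markov's inequality, the probability that $|F^*(p)|\ge5\lambda$ is therefore at most $e^{4\lambda}3^{-5\lambda}<e^{-\lambda}$. So $B_p$ has probability at most $2e^{-\lambda}=1/(eD)$.

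The event $B_p$ depends only on the $\xi_v$ with $v\in F(p)$. In view of condition (3), Fact \ref{LLL} applies. Ties having probability zero, we obtain pairwise distinct values $\xi_v$ for which no $B_p$ occurs. Order $V$ by these values. As $F^*(p)$ is a nonempty initial segment of $F(p)$, it contains $r(p)$.

Now consider the members of a chain which have a given level $i$, and let $p'$ be a largest one among them. For each such member $p$, we have $F(p)\subseteq F(p')$, and the same threshold $\lambda2^{-i}$ is applied to both sets. Hence $r(p)\in F^*(p)\subseteq F^*(p')$. So $r$ takes fewer than $5\lambda$ values on this part of the chain. The number of levels being at most $\log_2(2s)$, the claim follows.
\end{proof}

Keep the notation of the lemma, and write $h=h(s,D)$. We introduce two simplicial complexes for each $p\in P$. The simplices of $\Delta(p)$ are all nonempty subsets of $F(p)$ with at most $h$ elements. The simplices of $\Gamma(p)$ are the sets
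\[
\{r(p_0),\dots,r(p_j)\}\qquad\text{with}\qquad p_0\le\dots\le p_j\le p .
\]

\begin{observation}\label{cone}
The complexes $\Gamma(p)$ and $\Delta(p)$ increase with $p$. Moreover, $\Gamma(p)\subseteq\Delta(p)$, and $\Gamma(p)$ is a cone with apex $r(p)$.
\end{observation}

\begin{proof}
The first statement is immediate, and the inclusion is Lemma \ref{select}. Any chain $p_0\le\dots\le p_j\le p$ can be extended by $p$, so adding $r(p)$ to a simplex of $\Gamma(p)$ yields a simplex of $\Gamma(p)$.
\end{proof}

We return to a Schurian algebra $\la$ of width $w$. For nonempty sets $Z\subseteq X$ and $S\subseteq\Pi$, let
\[
C(Z,S)=\{\pi\in\Pi\mid Z\subseteq I(\pi)\}\ \cap\ \{\pi\in\Pi\mid S\subseteq U(\pi)\}.
\]
The first of the two sets on the right is upward closed, and the second is downward closed. The following lemma is the place where the Schurian hypothesis is decisive.

\begin{lemma}\label{rect}
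There are a thin left module $M$ and a right module $N$ such that $\la[C(Z,S)]\cong M\otimes N$ as bimodules.
\end{lemma}

\begin{proof}
We may assume $C=C(Z,S)$ to be nonempty. Transitivity then gives $(z,z)\le(u,v)$, that is,
\begin{equation}\label{through}
b_{uz}b_{zv}\ne0\qquad\text{for all }z\in Z\text{ and }(u,v)\in S.
\end{equation}
Define
\begin{align*}
A&=\{x\in X\mid b_{ux}b_{xz}\ne0\text{ for all }z\in Z,\ (u,v)\in S\},\\
B&=\{y\in X\mid b_{zy}b_{yv}\ne0\text{ for all }z\in Z,\ (u,v)\in S\}.
\end{align*}
We claim that $C=A\times B$. Since $\dim e_x\la e_y\le1$, a pair $(x,y)\in X\times X$ belongs to $C$ if and only if
\[
b_{ux}\,b_{xz}\,b_{zy}\,b_{yv}\ne0\qquad\text{for all }z\in Z\text{ and }(u,v)\in S .
\]
This condition implies $x\in A$ and $y\in B$. Conversely, if $x\in A$ and $y\in B$, then $b_{ux}b_{xz}$ and $b_{zy}b_{yv}$ are nonzero multiples of $b_{uz}$ and $b_{zv}$. Their product is nonzero by \eqref{through}, which proves the claim.

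Fix $z\in Z$. The elements $c_{xy}=b_{xz}b_{zy}$, for $x\in A$ and $y\in B$, form a basis of $\la[C]$. For $x,x'\in A$, define a scalar $\alpha(x',x)$ by $b_{x'x}b_{xz}=\alpha(x',x)\,b_{x'z}$. In $\la[C]$, we then have
\[
b_{x'x}\,c_{xy}=\begin{cases}\alpha(x',x)\,c_{x'y}&\text{if }x'\in A,\\ 0&\text{if }x'\notin A,\end{cases}
\]
while the remaining basis elements of $\la$ annihilate $c_{xy}$ from the left. So the left action affects only the index $x$, and its coefficients do not depend on $y$. Symmetrically, the right action affects only $y$, with coefficients independent of $x$. Choose $x_0\in A$ and $y_0\in B$, and set $M=\la[C]e_{y_0}$ and $N=e_{x_0}\la[C]$. Then $c_{xy_0}\otimes c_{x_0y}\mapsto c_{xy}$ is the required isomorphism.
\end{proof}

\begin{proposition}\label{complex}
Set $h=h(w,w^3)$ and $h'=h(w^2,w^4)$. There are bounded complexes of bimodules and chain maps
\[
E'\longrightarrow E\longrightarrow E''
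\]
with the following properties.
\begin{enumerate}
\item The composition factors as $E'\to\la\to E''$, where both maps are quasi-isomorphisms.
\item $E$ is concentrated in the $h+h'-1$ degrees from $1-h$ to $h'-1$. Each of its terms is a finite direct sum of bimodules $M\otimes N$ with $M$ thin.
\end{enumerate}
\end{proposition}

\begin{proof}
The sets $I(\pi)$ form a $(w,w^3)$-system on $\Pi$. Indeed, if $I(\pi')$ meets $I(\pi)$, then $\pi'\in U(z,z)$ for some $z\in I(\pi)$, and \eqref{sizes} applies. Similarly, the sets $U(\pi)$ form a $(w^2,w^4)$-system on the opposite of $\Pi$, because $U(\pi')$ meets $U(\pi)$ only if $\pi'\le\rho$ for some $\rho\in U(\pi)$.

Observation \ref{cone} provides complexes $\Gamma(\pi)\subseteq\Delta(\pi)$ for the first system and $\Gamma'(\pi)\subseteq\Delta'(\pi)$ for the second. The former increase with $\pi$, and the latter decrease. Let $\mathcal C_\bullet$ and $\mathcal C^\bullet$ denote unreduced oriented simplicial chains and cochains with coefficients in $K$, the $j$-chains being placed in degree $-j$. Then $\mathcal C_\bullet(\Gamma)$ and $\mathcal C_\bullet(\Delta)$ are complexes of covariant functors on $\Pi$ by way of inclusion. The same is true of $\mathcal C^\bullet(\Gamma')$ and $\mathcal C^\bullet(\Delta')$ by way of restriction.

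Write $\varepsilon$ for the augmentation of chains and $1$ for the constant $0$-cocycle. We have chain maps, natural in $\pi$,
\[
\mathcal C_\bullet(\Gamma)\longrightarrow\mathcal C_\bullet(\Delta)\otimes\mathcal C^\bullet(\Delta')\longrightarrow\mathcal C^\bullet(\Gamma'),
\]
given by $c\mapsto c\otimes1$ and $c\otimes f\mapsto\varepsilon(c)\,f|_{\Gamma'}$. Their composition is the augmentation $\mathcal C_\bullet(\Gamma)\to K$ followed by the inclusion of constants $K\to\mathcal C^\bullet(\Gamma')$. Both of these are quasi-isomorphisms, since all $\Gamma(\pi)$ and $\Gamma'(\pi)$ are cones. Applying the exact functor $\la\odot-$, we obtain $E'\to E\to E''$ with property (1).

By the definition of $\Delta$, the functor $\mathcal C_j(\Delta)$, for $0\le j<h$, is the direct sum of the functors $K_{\{\pi\mid Z\subseteq I(\pi)\}}$, where $Z$ runs through the subsets of $X$ with $j+1$ elements. Likewise, $\mathcal C^k(\Delta')$, for $0\le k<h'$, is the direct sum of the $K_{\{\pi\mid S\subseteq U(\pi)\}}$ with $|S|=k+1$. All other terms vanish. Therefore
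\[
E^m=\bigoplus_{\substack{1\le|Z|\le h,\ \ 1\le|S|\le h'\\ |S|-|Z|=m}}\la[C(Z,S)],
\]
and (2) follows from Lemma \ref{rect}.
\end{proof}

\section{Sharper forms of Theorems A and B}

Proposition \ref{complex} exhibits $\la$ as a direct summand of $E$ in the derived category of bimodules. Some care is needed in passing to $\Db(\la)$, since derived tensor products with $E$ may be unbounded when the global dimension is infinite.

\begin{theorem}\label{main}
Let $\la$ be a Schurian algebra of width $w$, and set $\ell=h(w,w^3)+h(w^2,w^4)-1$. Then $\Db(\la)=\langle G\rangle_\ell$ for a finite direct sum $G$ of thin modules. In particular, $\ddim\la<40(\log_22w)^2$.
\end{theorem}

\begin{proof}
Let $E'\to E\to E''$ be as in Proposition \ref{complex}, and let $G$ be the direct sum of the thin modules $M$ occurring in the terms of $E$.

First suppose that $W$ is any bounded complex of modules. The ordinary tensor product $E\otimes_\la W$ has a filtration by subcomplexes whose $\ell$ factors are shifts of the complexes $E^m\otimes_\la W$. Each of these is a finite direct sum of complexes $M\otimes(N\otimes_\la W)$. Here $N\otimes_\la W$ is a bounded complex of finite dimensional vector spaces, and hence is homotopy equivalent to its cohomology. So each factor lies in $\langle G\rangle_1$, and
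\begin{equation}\label{level}
E\otimes_\la W\in\langle G\rangle_\ell .
\end{equation}

Now let $Y\in\Db(\la)$, and choose $a$ with $H^i(Y)=0$ for $i<a$. Let $R$ be a resolution of $Y$ by finitely generated projectives which is bounded above. Tensoring with $R$ preserves quasi-isomorphisms. Hence, by part (1) of the proposition, $E'\otimes_\la R\to E''\otimes_\la R$ is a quasi-isomorphism between complexes isomorphic to $Y$ in the derived category.

Let $W=\tau^{\ge m}R$ be the canonical truncation. It is a bounded complex, and the projection $R\to W$ is bijective in degrees greater than $m$. As $E''$ is bounded, we may take $m$ so small that $E''\otimes_\la R\to E''\otimes_\la W$ is bijective in all degrees $\ge a-1$. Then the composition
\[
E'\otimes_\la R\longrightarrow E\otimes_\la W\longrightarrow E''\otimes_\la W\longrightarrow\tau^{\ge a}(E''\otimes_\la W)
\]
induces isomorphisms on cohomology in degrees $\ge a$. In lower degrees, its source and target have no cohomology. So it is a quasi-isomorphism, and $Y$ is a direct summand of $E\otimes_\la W$ in $\Db(\la)$. By \eqref{level}, $Y\in\langle G\rangle_\ell$.

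For the numerical estimate, put $L=\log_22w$. Since $2e<8$, we have $\ln(2ew^3)\le3L\ln2$ and $\ln(2ew^4)\le4L\ln2$. Moreover, $\log_2(2w^2)\le2L$. Thus $\ell\le(15+40)(\ln2)L^2<40L^2$.
\end{proof}

The topological bound is local as well, and it requires only one application of Lemma \ref{select}.

\begin{theorem}\label{LS}
Let $P$ be a finite connected poset in which each element is comparable to at most $w$ elements, itself included. Then
\[
\cat\|P\|\le h(w,w^2)-1<9\,(\log_22w)^2 .
\]
\end{theorem}

\begin{proof}
The sets $F(p)=\{v\in P\mid v\le p\}$ form a $(w,w^2)$-system on $P$. Let $\preceq$ be a total order on the set $P$ as provided by Lemma \ref{select}. Let $r(p)$ be the $\preceq$-least element of $F(p)$, and write $h=h(w,w^2)$. Then $r(p)\le p$, and $p\le q$ implies $r(q)\preceq r(p)$.

Define $c(p)\in\{1,\dots,h\}$ to be the largest number of values that $r$ takes on a chain with greatest element $p$. Suppose that $p<q$ and $r(p)\ne r(q)$. Then $r(q)\prec r(p)\preceq r(p')$ for all $p'\le p$. So appending $q$ to a chain ending in $p$ adds a new value of $r$, and $c(q)>c(p)$.

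It follows that $r$ is constant on each connected component of the subposet $P_i=\{p\mid c(p)=i\}$. If $v$ is the value of $r$ on a component, then this component lies in $\{p\in P\mid p\ge v\}$, whose realization is a cone. Since $\|P\|$ is path connected, the inclusion $\|P_i\|\to\|P\|$ is therefore null-homotopic.

Let $O_i$ be the open set of those points of $\|P\|$ which have a positive barycentric coordinate at some vertex in $P_i$. Shrinking the other coordinates to zero and renormalizing deforms $O_i$ onto $\|P_i\|$. Hence $O_1,\dots,O_h$ is an open cover of $\|P\|$ by sets with null-homotopic inclusions, and $\cat\|P\|\le h-1$.

Finally, $\ln(2ew^2)\le1.7\log_22w$, so that $h\le8.5(\log_22w)^2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Section 2, a finite model with $n$ points, or a regular CW complex with $n$ cells, yields a connected poset $P$ with at most $n$ elements and $\|P\|\simeq Z$. Theorem \ref{LS} gives $d<9(\log_22n)^2$, which means $n>2^{\sqrt d/3-1}$. Closed aspherical $d$-manifolds have category $d$. Each of the other listed spaces carries a nonzero product of $d$ cohomology classes of positive degree.
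\end{proof}

\section{How far can the bounds be improved? Examples}

We begin by confirming that the classical estimates do not yield Theorem A.

\begin{example}\label{sphere}
Let $P_m=\{1,\dots,m\}\times\ZZ/2$, where $(i,\epsilon)<(j,\epsilon')$ precisely when $i<j$. Then $\|P_m\|$ is the $(m-1)$-sphere. For $m\ge3$, the incidence algebra of $P_m$ has width $2m-1$ and Loewy length $m$. The open interval between a minimal and a maximal element realizes an $(m-3)$-sphere. So the corresponding simple modules have a nonzero extension group in degree $m-1$, and the global dimension is $m-1$. Both classical bounds are thus linear in the width.
\end{example}

Next, logarithmic growth does occur.

\begin{example}
Let $\la$ be the exterior algebra on $d\ge1$ generators. By \cite{Ro2}, its stable module category has dimension $d-1$. This category is a Verdier quotient of $\Db(\la)$, whence $\ddim\la\ge d-1$. The natural $\ZZ^d$-grading of $\la$ has components of dimension at most one. So Proposition \ref{cover} below produces a Schurian algebra of width $2^d$ and derived dimension at least $d-1$. This justifies the lower bound $\lfloor\log_2w\rfloor-1$ stated in the introduction.
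\end{example}

The square in our bounds cannot be removed by a better choice of the total order in Lemma \ref{select}.

\begin{example}
Let $V$ be the set of words of length $k$ in an alphabet with $m\ge2$ letters. For a word $u$ of length less than $k$ and a nonempty set $S$ of letters, let $F(u,S)$ consist of the words which begin with $u$ followed by a letter in $S$. Ordered by inclusion, these sets form an $(s,D)$-system with $s=m^k$ and $D=2^mm^k$.

Given any total order on $V$, start from $V$ itself, and repeatedly delete from $S$ the letter which leads to the current minimum. When one letter is left, append it to $u$ and start over with the full alphabet. This produces a chain with $k(m-1)+1$ distinct minima. For $k=\lceil m/\log_2m\rceil$, both $\log s$ and $\log D$ are of order $m$, while the number of minima is of order $m^2/\log m$.
\end{example}

Finally, the absence of parallel arrows is essential in Theorem \ref{LS}.

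\begin{example}
Consider the category with objects $0,\dots,d$ whose non-identity arrows are as follows. For each $i<j$, there are two arrows $i\to j$, labeled by the elements of $\ZZ/2$, and composition adds labels. This category is the quotient of the poset $P_{d+1}$ of Example \ref{sphere} by the antipodal involution. Its classifying space is therefore real projective $d$-space, which has category $d$. Yet there are only $(d+1)^2$ arrows in all.
\end{example}

\section{Appendix: Finely graded algebras}

Here we extend Theorem A to a class which contains many local algebras.

Let $\la$ be a finite dimensional algebra with a complete set of orthogonal idempotents $e_x\ne0$, and define its width as in the introduction. We call $\la$ \emph{finely graded} if it has a $\ZZ^r$-grading, for some $r$, in which the $e_x$ have degree zero and $\dim e_x\la_ge_y\le1$ for all $x$, $y$ and $g$. Examples are the finite dimensional quotients, by monomial ideals, of polynomial rings, of quantum polynomial rings, and of affine semigroup rings. We reduce to the Schurian case by the standard covering, or smash product, construction; compare \cite{CM}.

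\begin{proposition}\label{cover}
For every finely graded algebra $\la$, there is a Schurian algebra $\widetilde\la$ of the same width with $\ddim\la\le\ddim\widetilde\la$.
\end{proposition}

\begin{proof}
Choose a prime $q\ne\operatorname{char}K$ so large that the finitely many degrees occurring in $\la$ remain distinct in $H=(\ZZ/q)^r$. Regard $\la$ as graded by $H$. Let $\widetilde\la$ be the algebra of those $H\times H$ matrices whose entry in position $(g,g')$ lies in $\la_{g-g'}$. The matrices with a single nonzero entry $e_x$ on the diagonal form a complete set of orthogonal idempotents. The corresponding Peirce components are the spaces $e_x\la_{g-g'}e_y$. So $\widetilde\la$ is Schurian, and summing dimensions shows that it has the same width as $\la$.

The $\widetilde\la$-modules are the $H$-graded $\la$-modules. Let $\Phi$ be the functor which forgets the grading. For a $\la$-module $M$, let $\Psi M=M\otimes K[H]$, graded by the second factor, where $a\in\la_{g'}$ acts by $m\otimes[g]\mapsto am\otimes[g'+g]$. Both functors are exact. The maps
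\[
M\to\Phi\Psi M,\quad m\mapsto|H|^{-1}\sum_{g\in H}m\otimes[g],\qquad\qquad\Phi\Psi M\to M,\quad m\otimes[g]\mapsto m,
\]
are $\la$-linear and natural in $M$, and their composition is the identity of $M$. Hence every $Y\in\Db(\la)$ is a direct summand of $\Phi\Psi Y$. If $\Db(\widetilde\la)=\langle G\rangle_\ell$, it follows that $\Db(\la)=\langle\Phi G\rangle_\ell$.
\end{proof}

In combination with Theorem \ref{main}, this yields:

\begin{corollary}
A finely graded algebra of width $w$ has derived dimension less than $40(\log_22w)^2$. In particular, if $\mathfrak a$ is a monomial ideal of finite codimension $n\geq 1$ in a polynomial ring $K[t_1,\dots,t_r]$, then
\[
\ddim K[t_1,\dots,t_r]/\mathfrak a<40\,(\log_22n)^2,
\]
irrespective of the number of variables. \qed
\end{corollary}

\end{document}
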